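\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Hs}{H_{bs}}
\newcommand{\Hsup}{H_b^{\mathrm{sup}}}
\newcommand{\ov}{\overline}

\title[Spectra of algebras of symmetric analytic functions]{On the spectra of algebras of symmetric and supersymmetric analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the spectrum of the algebra of symmetric entire functions of bounded type on $\ell_p$, for every $1\le p<\infty$. It consists of point evaluations when $p$ is not an integer, and has exactly one additional complex parameter when $p$ is an integer. We also determine the spectra of the block-symmetric and supersymmetric algebras, and compute the radius function in all cases. The main tool is an integral inequality for the Nevanlinna characteristic with respect to Jensen measures. As a consequence, the corona theorem holds for the symmetric ball algebra of $\ell_p$.
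\end{abstract}

\maketitle

\section*{Introduction}

The spectrum of the algebra of entire functions of bounded type on a Banach space was first studied systematically by Aron, Cole and Gamelin \cite{ACG}. Even for Hilbert space it is a very large object, and this has drawn attention to subalgebras for which an explicit description may be expected. The basic example is the algebra $\Hs(\ell_p)$ of those functions on $\ell_p$ which are invariant under permutations of the coordinates. By results of Nemirovskii and Semenov \cite{NS} and of Gonz\'alez, Gonzalo and Jaramillo \cite{GGJ}, it is topologically generated by the power sums $F_k(x)=\sum_i x_i^k$, $k\ge p$. To describe its spectrum is therefore to decide which numerical sequences have the form $(\varphi(F_k))_k$ for a continuous character $\varphi$.

This problem, and its counterpart for the symmetric ball algebra, go back to Alencar, Aron, Galindo and Zagorodnyuk \cite{AAGZ}. They found that, for integer $p$, there are characters which vanish on every $F_k$ except $F_p$, and these are not point evaluations. Chernega, Galindo and Zagorodnyuk \cite{CGZ1,CGZ2} introduced a convolution on the spectrum and represented the characters of $\Hs(\ell_1)$ by entire functions of exponential type. Later, in \cite{CGZ3}, they computed the radius function of point evaluations for all $p$ and obtained a complete description of the spectrum for $p=1$. Two related algebras have also been considered. One is formed by the block-symmetric functions, for which the coordinates $x_i$ are vectors of $\C^m$ \cite{KVZ,KZ}. The other is the supersymmetric algebra of Jawad and Zagorodnyuk \cite{JZ}, generated by the differences $F_k(x)-F_k(y)$. As far as we know, no complete description was available for $\Hs(\ell_p)$ with $p>1$, or for the block-symmetric and supersymmetric algebras. Here we solve the three problems for all $p$.

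A character is encoded by the formal power series $\exp(-\sum_k\varphi(F_k)t^k/k)$. In the symmetric case this series is entire, by the Cauchy estimates. In the supersymmetric case point evaluations already produce poles, and the Cauchy estimates only give a germ at the origin. We deal with this in Theorem~\ref{jensen}, which shows that meromorphic continuation passes from the points of a compact set to every character of a uniform algebra on it, and that the Nevanlinna characteristic is bounded by its integral against a Jensen measure. The proof expresses the characteristic as a limit of Gram determinants, in the manner of Szeg\H{o}'s minimum problem \cite{GS}. For other links between the characteristic and matrices of Taylor coefficients, see Cantor \cite{Can} and Beauduin \cite{Bea}. Iterated limits are then taken under the integral sign, a technique also used in \cite[Theorem~2.2]{CLM} to extend an integral formula beyond finite type polynomials.

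Our main result is Theorem~\ref{main}. It identifies the supersymmetric characters, for coordinates in an arbitrary Banach space $X$, with triples formed by two $p$-summable sequences in $X''$ and a functional on the $p$-homogeneous polynomials of finite type. It also gives the exact value of the radius function. When $X$ is infinite dimensional, the algebra in question is the one generated by the power sums of finite type polynomials. The symmetric and block-symmetric spectra are obtained in Theorem~\ref{symmetric}, whose case $X=\C$, $p=1$ is the description in \cite{CGZ3}. In particular, every character of $\Hs(\ell_p)$ is a point evaluation if and only if $p$ is not an integer (Example~\ref{lp}). The spectrum of the symmetric ball algebra and the corona theorem are given in Corollary~\ref{corona}.

Our general references are \cite{Din} for holomorphic functions on Banach spaces, \cite{Gam} for uniform algebras, \cite{Dur} for Hardy spaces and \cite{Hay} for Nevanlinna theory.

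\section{Preliminaries}\label{prelim}

We fix a complex Banach space $X$ and a number $1\le p<\infty$, and we put $n=\lceil p\rceil$. The linear span of the powers $\xi^k$, $\xi\in X'$, is the space $\cP_f(^kX)$ of $k$-homogeneous polynomials of finite type. It carries the supremum norm on the closed unit ball $B_X$. Each $P\in\cP_f(^kX)$ has a weak-star continuous extension $\ov P$ to $X''$, and $\|\ov P\|=\|P\|$ by Goldstine's theorem. We write $\cP=\bigoplus_{k\ge n}\cP_f(^kX)$.

For a Banach space $Z$, let $H_b(Z)$ be the Fr\'echet algebra of entire functions which are bounded on bounded sets, with the norms $\|f\|_r=\sup_{\|z\|\le r}|f(z)|$. Given $P\in\cP$ and $x,y\in\ell_p(X)$, set
$$
F_P(x)=\sum_i P(x_i),\qquad S_P(x,y)=F_P(x)-F_P(y).
$$
If $P$ is $k$-homogeneous, then $S_P$ is a $k$-homogeneous polynomial on $\ell_p(X)\oplus_p\ell_p(X)$ of norm at most $\|P\|$. The \emph{symmetric algebra} $\Hs(\ell_p(X))$ is the closed unital subalgebra of $H_b(\ell_p(X))$ generated by the $F_P$. The \emph{supersymmetric algebra} $\Hsup(\ell_p(X))$ is the closed unital subalgebra of $H_b(\ell_p(X)\oplus_p\ell_p(X))$ generated by the $S_P$. The uniform closure of $\Hs(\ell_p(X))$ on the unit ball is denoted by $A_{us}(B_{\ell_p(X)})$.

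If $X$ is finite dimensional, the $F_P$ generate all the permutation invariant continuous polynomials on $\ell_p(X)$; see \cite{GGJ} for $X=\C$ and \cite{KVZ} in general. In that case, Taylor expansion shows that $\Hs(\ell_p(X))$ consists of all the invariant functions in $H_b(\ell_p(X))$, and that $A_{us}(B_{\ell_p(X)})$ consists of all the invariant uniformly continuous holomorphic functions on the open ball.

By a \emph{character} we mean a nonzero continuous multiplicative linear functional, and the \emph{spectrum} is the set of all characters. The radius function \cite{ACG} of a character $\varphi$ of the symmetric or supersymmetric algebra is
$$
R(\varphi)=\inf\{r>0\colon |\varphi(f)|\le\|f\|_r\ \text{ for all } f\}.
$$
It is finite, as one sees by applying a continuity estimate to the powers of $f$.

We now introduce the parameters which will describe the characters. Let $\cU=\cP_f(^pX)'$ if $p$ is an integer, and $\cU=\{0\}$ otherwise. We regard $u\in\cU$ as a functional on $\cP$ which vanishes in all degrees greater than $p$. A \emph{triple} is an element $(a,b,u)$ of $\ell_p(X'')\times\ell_p(X'')\times\cU$, where two sequences are identified if they have the same nonzero terms with the same multiplicities. We set
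\begin{gather*}
|(a,b,u)|=\big(\|a\|^p+\|b\|^p+\|u\|\big)^{1/p},\\
\tau_{a,b,u}(P)=\sum_i\ov P(a_i)-\sum_i\ov P(b_i)+u(P),\qquad P\in\cP.
\end{gather*}
The triple is \emph{reduced} if $a$ and $b$ have no nonzero term in common. Cancelling common terms produces a reduced triple, leaves $\tau_{a,b,u}$ unchanged and does not increase $|(a,b,u)|$.

Let $f$ be meromorphic near the disc $|t|\le\rho$ and regular at $0$. We use the spherical form of the Nevanlinna characteristic,
$$
T(\rho,f)=\frac1{2\pi}\int_0^{2\pi}\log\sqrt{1+|f(\rho e^{i\theta})|^2}\,d\theta+N(\rho,f),\qquad
N(\rho,f)=\sum_w\log^+\frac{\rho}{|w|},
$$
where $w$ runs over the poles of $f$, with multiplicity. It is continuous in $\rho$ and differs from the usual characteristic by at most $\log\sqrt2$. We have $T(\rho,fg)\le T(\rho,f)+T(\rho,g)$. Jensen's formula gives $T(\rho,1/f)=T(\rho,f)$ when $f(0)=1$, and also
\begin{equation}\label{quotient}
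T(\rho,g/h)\le\frac1{2\pi}\int_0^{2\pi}\log\sqrt{|g(\rho e^{i\theta})|^2+|h(\rho e^{i\theta})|^2}\,d\theta
\end{equation}
when $g,h$ are holomorphic near the disc and $h(0)=1$.

Two classical theorems will be needed. The first is due to Bishop (see \cite[Chapter~II]{Gam}): every character $\varphi$ of a uniform algebra $A$ on a compact space $K$ has a \emph{Jensen measure}, that is, a regular Borel probability measure $\mu$ on $K$ such that
\begin{equation}\label{bishop}
\log|\varphi(g)|\le\int_K\log|g|\,d\mu,\qquad g\in A.
\end{equation}
The second is due to Rothstein \cite{Rot} (see also \cite{JP}). Let $\Omega\subset\C^m$ be a domain and let $G$ be holomorphic on $\Omega\times\{|t|<\varepsilon\}$. If $G(\xi,\cdot)$ extends meromorphically to $\C$ for every $\xi\in\Omega$, then $G$ extends meromorphically to $\Omega\times\C$.

\section{Jensen measures and the Nevanlinna characteristic}\label{nevanlinna}

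We begin by computing the characteristic from the Taylor coefficients. Give $\C[t]/(t^k)$ the inner product for which $1,t,\dots,t^{k-1}$ are orthonormal, and write $\|\cdot\|_{(k)}$ for its norm. For a formal power series $f$ and $\rho>0$, let $L_k(\rho,f)$ be the operator of multiplication by $f(\rho t)$ on this space, and put
$$
D_k(\rho,f)=\det\big(I+L_k(\rho,f)^*L_k(\rho,f)\big),\qquad D_0(\rho,f)=1.
$$

\begin{lemma}\label{gram}
For every formal power series $f$ and every $\rho>0$, the sequence $\frac1{2k}\log D_k(\rho,f)$ is nondecreasing. If its limit is finite, then $f$ is the Taylor series of a function meromorphic in $|t|<\rho$. If $f$ is the Taylor series of a function meromorphic in $\C$, then the limit equals $T(\rho,f)$.
\end{lemma}

\begin{proof}
We may take $\rho=1$, and we omit it from $L_k$ and $D_k$. The number $D_k(f)$ is the Gram determinant of the vectors $v_j=(t^j,t^jf)$, $0\le j<k$, in $(\C[t]/(t^k))^2$. Multiplication by $t$ embeds $\C[t]/(t^{k-1})$ isometrically in $\C[t]/(t^k)$, so the Gram determinant of $v_1,\dots,v_{k-1}$ is $D_{k-1}(f)$. The quotient of the two determinants is the squared distance from $v_0$ to the span of the other vectors:
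$$
m_k:=\frac{D_k(f)}{D_{k-1}(f)}=\min\big\{\|h\|_{(k)}^2+\|fh\|_{(k)}^2\colon h\in\C[t],\ h(0)=1\big\}.
$$
Thus $(m_k)_k$ is nondecreasing. Hence so are the averages $\frac1{2k}\log D_k(f)=\frac1{2k}\sum_{j\le k}\log m_j$, and their limit is $M=\frac12\log\sup_km_k$.

Suppose $M<\infty$ and choose a minimizer $h_k$ of degree less than $k$ for each $k$. A subsequence converges coefficientwise to a series $h$ with $h(0)=1$. If $g=fh$ is the formal product, then $g,h\in H^2$ and $\|g\|_{H^2}^2+\|h\|_{H^2}^2\le e^{2M}$. Therefore $f=g/h$ is meromorphic in the unit disc. By \eqref{quotient} and the concavity of the logarithm, $T(s,f)\le M$ for all $s<1$.

Now let $f$ be meromorphic in $\C$. By the previous paragraph and the continuity of $T$, it only remains to show that $M\le T(1,f)$. Let $B$ be the finite Blaschke product formed with the poles of $f$ in the open unit disc, and let $O$ be the outer function with modulus $(1+|f|^2)^{-1/2}$ on the circle. Put $h=BO$ and $g=fh$, so that $\log|h(0)|=-T(1,f)$. The function $fB$ is a bounded holomorphic function divided by a polynomial without zeros in the open disc, so $g$ belongs to the Smirnov class. Since $|g|^2+|h|^2=1$ almost everywhere on the circle, $g$ and $h$ are in $H^\infty$. For each polynomial $v$ of degree less than $k$,
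$$
\|hv\|_{(k)}^2+\|gv\|_{(k)}^2\le\|hv\|_{H^2}^2+\|gv\|_{H^2}^2=\|v\|_{(k)}^2.
$$
As $L_k(g)=L_k(f)L_k(h)$, this says that
$$
L_k(h)^*\big(I+L_k(f)^*L_k(f)\big)L_k(h)\le I.
$$
The matrix of $L_k(h)$ is triangular with diagonal entries $h(0)$. Taking determinants, we get $|h(0)|^{2k}D_k(f)\le1$, which is the required inequality.
\end{proof}

For the rest of this section, $A$ is a uniform algebra on a compact space $K$, and $\varphi$ is a character of $A$ with Jensen measure $\mu$. Given a formal power series $f=\sum_jc_jt^j$ with coefficients in $A$, we write $f_\psi=\sum_jc_j(\psi)t^j$ for $\psi\in K$, and $f_\varphi=\sum_j\varphi(c_j)t^j$.

\begin{theorem}\label{jensen}
Suppose that every $f_\psi$, $\psi\in K$, is the Taylor series of a function meromorphic in $\C$, and that $\sup_{\psi\in K}T(\rho,f_\psi)<\infty$ for each $\rho>0$. Then $f_\varphi$ is the Taylor series of a function meromorphic in $\C$. Moreover, $T(\rho,f_\psi)$ and $N(\rho,f_\psi)$ are Borel functions of $\psi$, and
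\begin{equation}\label{TN}
T(\rho,f_\varphi)\le\int_KT(\rho,f_\psi)\,d\mu(\psi),\qquad
N(\rho,f_\varphi)\le\int_KN(\rho,f_\psi)\,d\mu(\psi).
\end{equation}
\end{theorem}

\begin{proof}
Let $g_1,\dots,g_m\in A$. For $v\in\C^m$, the mean of $\log|\sum_j\zeta_jv_j|$ over the Euclidean unit sphere is $\log\|v\|_2$ plus a finite constant. Applying \eqref{bishop} to $\sum_j\zeta_jg_j$ and averaging over $\zeta$, we obtain
$$
\log\sum_j|\varphi(g_j)|^2\le\int_K\log\sum_j|g_j|^2\,d\mu.
$$
By the Cauchy-Binet formula, $D_k(\rho,\cdot)$ is a finite sum of squared moduli of polynomials in the Taylor coefficients. Together with Lemma~\ref{gram}, this gives
$$
\frac1{2k}\log D_k(\rho,f_\varphi)\le\int_K\frac1{2k}\log D_k(\rho,f_\psi)\,d\mu(\psi)\le\int_KT(\rho,f_\psi)\,d\mu(\psi).
$$
The last integrand is Borel, being the limit of a sequence of continuous functions. Since $\rho$ is arbitrary, Lemma~\ref{gram} shows that $f_\varphi$ is meromorphic in $\C$ and yields the first inequality in \eqref{TN}.

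For any meromorphic $g$ which is regular at $0$, the numbers $T(\rho,g/j)$ decrease to $N(\rho,g)$ as $j\to\infty$. The statements about $N$ follow by applying those about $T$ to $f/j$ and using dominated convergence.
\end{proof}

We apply this theorem to power sums. Fix $q>0$ and let $\nu=\lceil q\rceil$. A \emph{$q$-representation} of a numerical sequence $(s_k)_{k\ge\nu}$ consists of $\alpha,\beta\in\ell_q$ and $\lambda\in\C$, with $\lambda=0$ unless $q=\nu$, such that
$$
s_k=\sum_i\alpha_i^k-\sum_i\beta_i^k+\lambda\,\delta_{k,\nu},\qquad k\ge\nu.
$$
It is reduced if $\alpha$ and $\beta$ have no nonzero term in common. Consider the Weierstrass factor $E(w)=(1-w)\exp(\sum_{1\le k<\nu}w^k/k)$ and the products $\Pi_\alpha(t)=\prod_iE(\alpha_it)$. The equalities above are equivalent to
\begin{equation}\label{generating}
\exp\Big(-\sum_{k\ge\nu}\frac{s_kt^k}{k}\Big)=e^{-\lambda t^\nu/\nu}\,\frac{\Pi_\alpha(t)}{\Pi_\beta(t)}
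\end{equation}
near the origin. In a reduced representation, the nonzero terms of $\alpha$ and $\beta$ are the reciprocals of the zeros and of the poles of this function. Hence the reduced representation is unique, up to order and zero terms.

Since $\nu-1<q\le\nu$, we have $\log^+|E(w)|\le c_q|w|^q$ for all $w$, and $\log^+|E(w)|=o(|w|^q)$ as $w\to\infty$. Consequently, for $\alpha\in\ell_q$,
\begin{equation}\label{product}
\max_{|t|\le\rho}\log^+|\Pi_\alpha(t)|\le c_q\|\alpha\|_q^q\,\rho^q,
\end{equation}
and the left-hand side is $o(\rho^q)$ as $\rho\to\infty$, by dominated convergence. Also, $T(\rho,e^{ct^\nu})=|c|\rho^\nu/\pi+O(1)$, with an absolute bound for the error. Thus the function $g$ on the right of \eqref{generating} satisfies
\begin{equation}\label{type}
T(\rho,g)\le c'_q\big(1+(\|\alpha\|_q^q+\|\beta\|_q^q+|\lambda|)\rho^q\big),\qquad
\lim_{\rho\to\infty}\frac{T(\rho,g)}{\rho^q}=\frac{|\lambda|}{\pi\nu}.
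\end{equation}

\begin{proposition}\label{scalar}
Let $(s_k)_{k\ge\nu}\subset A$. Suppose that, for every $\psi\in K$, the sequence $(s_k(\psi))_k$ has a reduced $q$-representation $(\alpha^\psi,\beta^\psi,\lambda^\psi)$, and that $\|\alpha^\psi\|_q^q+\|\beta^\psi\|_q^q+|\lambda^\psi|$ is bounded on $K$. Then $(\varphi(s_k))_k$ has a reduced $q$-representation $(\alpha,\beta,\lambda)$, and
$$
\|\alpha\|_q^q+\|\beta\|_q^q\le\int_K\big(\|\alpha^\psi\|_q^q+\|\beta^\psi\|_q^q\big)\,d\mu(\psi),\qquad
|\lambda|\le\int_K|\lambda^\psi|\,d\mu(\psi).
$$
\end{proposition}

\begin{proof}
Put $f=\exp(-\sum_{k\ge\nu}s_kt^k/k)$. By \eqref{generating} and \eqref{type}, Theorem~\ref{jensen} applies to $f$ and to $1/f$. Thus $f_\varphi$ is meromorphic in $\C$, and $T(\rho,f_\varphi)=O(\rho^q)$ as $\rho\to\infty$. Let $\alpha$ and $\beta$ list the reciprocals of its zeros and of its poles. From the identity $|w|^q=q^2\int_0^\infty\log^+(\rho|w|)\rho^{-q-1}d\rho$ we get
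$$
\|\beta\|_q^q=q^2\int_0^\infty N(\rho,f_\varphi)\,\frac{d\rho}{\rho^{q+1}},
$$
and likewise for each $\beta^\psi$. The function $N(\rho,f_\psi)$ is Borel in $\psi$ and continuous in $\rho$, hence jointly measurable. So \eqref{TN} and Tonelli's theorem give $\|\beta\|_q^q\le\int_K\|\beta^\psi\|_q^q\,d\mu$. The series $1/f$ gives the same inequality for $\alpha$.

Now $f_\varphi\Pi_\beta/\Pi_\alpha$ is an entire function without zeros whose characteristic is $O(\rho^q)$. By Hadamard's theorem it equals $e^H$, where $H$ is a polynomial of degree at most $q$ with $H(0)=0$. Each of the three factors is $1+O(t^\nu)$ at the origin. Hence $H=-\lambda t^\nu/\nu$, with $\lambda=0$ unless $q=\nu$, and \eqref{generating} holds for $(\varphi(s_k))_k$. Finally, divide the first inequality in \eqref{TN} by $\rho^q$ and let $\rho\to\infty$ through the integers. The estimate for $\lambda$ follows from \eqref{type} and dominated convergence.
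\end{proof}

\section{The spectrum of the supersymmetric algebra}\label{super}

A character $\varphi$ of $\Hsup(\ell_p(X))$ is determined by the linear functional $P\mapsto\varphi(S_P)$ on $\cP$. For the evaluation at $(x,y)$, this functional is $\tau_{x,y,0}$. Given $r\ge0$, let $K_r=K_r(X)$ be the closure of
$$
\{\tau_{x,y,0}\colon x,y\in\ell_p(X),\ \|x\|^p+\|y\|^p\le r^p\}
$$
for the topology of pointwise convergence on $\cP$. It is compact by Tychonoff's theorem. If a net of such functionals converges, then the corresponding evaluations converge on the polynomials in the $S_P$ and, by uniform approximation, on the whole algebra. Every element of $K_r$ therefore comes from a character of radius at most $r$. We first identify these limits.

\begin{lemma}\label{closure}
We have $K_r=\{\tau_{a,b,u}\colon|(a,b,u)|\le r\}$. If $|(a,0,u)|\le r$, then $\tau_{a,0,u}$ is a limit of functionals $\tau_{x,0,0}$ with $x\in\ell_p(X)$ and $\|x\|\le r$.
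\end{lemma}

\begin{proof}
Let $\psi\in K_r$ be the limit of a net $(\tau_{x^\gamma,y^\gamma,0})_\gamma$ as above. We arrange the terms of each sequence in order of decreasing norm, so that $\|x_i^\gamma\|,\|y_i^\gamma\|\le r\,i^{-1/p}$. Passing to a subnet, we may assume that $x_i^\gamma\to a_i$ and $y_i^\gamma\to b_i$ in the weak-star topology of $X''$, for every $i$. Then $\|a\|^p+\|b\|^p\le r^p$. For $k>p$ the series $\sum_ii^{-k/p}$ converges, so $\psi$ agrees with $\tau_{a,b,0}$ on $\cP_f(^kX)$. If $p$ is an integer and $P\in\cP_f(^pX)$ has norm at most $1$, the weak-star lower semicontinuity of the norm gives, for every $m$,
$$
\Big|\psi(P)-\sum_{i\le m}\big(\ov P(a_i)-\ov P(b_i)\big)\Big|\le r^p-\sum_{i\le m}\big(\|a_i\|^p+\|b_i\|^p\big).
$$
Letting $m\to\infty$, we see that $u=\psi-\tau_{a,b,0}$ belongs to $\cU$ and that $|(a,b,u)|\le r$.

For the converse, observe that merging two pairs of sequences adds both their functionals and the $p$-th powers of their norms. So we may treat $\tau_{a,b,0}$ and $u$ separately. The first is approximated by truncating $a$ and $b$ and applying Goldstine's theorem to each term. For the second, $p$ may be assumed to be an integer. By the bipolar theorem, the absolutely convex hull of the evaluations at points of $B_X$ is weak-star dense in the unit ball of $\cU$. After absorbing $p$-th roots of the coefficients, $u$ is a pointwise limit on $\cP_f(^pX)$ of finite sums $P\mapsto\sum_jP(z_j)$ with $\sum_j\|z_j\|^p\le\|u\|$. Replace each $z_j$ by $m$ copies of $m^{-1/p}z_j$. This preserves the norm in $\ell_p(X)$ and multiplies the sum by $m^{1-k/p}$ in degree $k$. Letting $m\to\infty$, we obtain the desired approximation of $u$ on $\cP$. When $b=0$, the second sequence is zero throughout.
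\end{proof}

The essential point is that there are no other characters. In finite dimensions, we prove this by showing that the zeros and poles of a generating function on $X'$ lie along hyperplanes.

\begin{proposition}\label{finite}
Let $X$ be finite dimensional and let $\varphi$ be a character of $\Hsup(\ell_p(X))$ with $R(\varphi)<r$. Then the functional $\tau(P)=\varphi(S_P)$ belongs to $K_r$.
\end{proposition}

\begin{proof}
Let $A$ be the uniform algebra on $K_r$ generated by the functions $\widehat P(\psi)=\psi(P)$, $P\in\cP$. The supremum on $K_r$ of a polynomial in the $\widehat P$ is the norm $\|\cdot\|_r$ of the same polynomial in the $S_P$. Hence $\varphi$ induces a character of $A$ which sends $\widehat P$ to $\tau(P)$. We fix a Jensen measure $\mu$ for it.

\medskip
\emph{Step 1: the generating function.} Since $|\tau(\xi^k)|\le(r\|\xi\|)^k$, the function
$$
G(\xi)=\exp\Big(-\sum_{k\ge n}\frac{\tau(\xi^k)}k\Big)
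$$
is holomorphic on $\{\xi\in X'\colon\|\xi\|<1/r\}$. Fix any $\xi\in X'$. By Lemma~\ref{closure}, Proposition~\ref{scalar} applies with $q=p$ and $s_k=\widehat{\xi^k}$. Thus $(\tau(\xi^k))_{k\ge n}$ has a $p$-representation, and $t\mapsto G(t\xi)$ extends meromorphically to $\C$. By Rothstein's theorem, applied on each ball of $X'$, the function $(\xi,t)\mapsto G(t\xi)$ extends meromorphically to $X'\times\C$. Restricting to a slice $t=t_0\neq0$ which is not contained in the polar set, we see that $G$ extends meromorphically to $X'$.

\medskip
\emph{Step 2: vanishing of residues.} Fix $\xi,\eta\in X'$ and consider the series $M=\sum_{k\ge n}\widehat{\eta^2\xi^k}\,t^k$. Let $\psi=\tau_{a,b,u}$ with $|(a,b,u)|\le r$, and put $\alpha_i=\xi(a_i)$, $\beta_i=\xi(b_i)$. All the degrees involved exceed $p$, so
$$
M_\psi(t)=\sum_i\frac{\eta(a_i)^2(\alpha_it)^n}{1-\alpha_it}-\sum_i\frac{\eta(b_i)^2(\beta_it)^n}{1-\beta_it}.
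$$
Take the Weierstrass factor corresponding to $q=p$. The product of the first sum and $\Pi_\alpha(t)$ is
$$
\sum_i\eta(a_i)^2(\alpha_it)^n\,\frac{E(\alpha_it)}{1-\alpha_it}\prod_{j\ne i}E(\alpha_jt).
$$
By \eqref{product}, this is an entire function, bounded on each disc by a constant independent of $\psi$. The second sum is treated in the same way. Applying \eqref{quotient} with $h=\Pi_\alpha\Pi_\beta$, we obtain $\sup_\psi T(\rho,M_\psi)<\infty$ for every $\rho$. By Theorem~\ref{jensen}, $M_\varphi(t)=\sum_{k\ge n}\tau(\eta^2\xi^k)t^k$ is meromorphic in $\C$.

The second directional derivative $\Phi_\eta=\partial_\eta^2\log G$ is meromorphic on $X'$. For small $t$,
$$
\Phi_\eta(t\xi)=-\sum_{k\ge\max(n-2,0)}(k+1)\,\tau(\eta^2\xi^k)\,t^k,
$$
which differs from $-(tM_\varphi(t))'$ by a polynomial. By the identity theorem, all the residues of $t\mapsto\Phi_\eta(t\xi)$ are zero.

\medskip
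\emph{Step 3: the divisor of $G$.} Let $V$ be an irreducible component of the support of the divisor of $G$. Note that $0\notin V$. There is a regular point $\xi_0$ of the support, lying on $V$, at which the line $\C\xi_0$ is transversal to $V$. Indeed, otherwise the radial vector field would be tangent to $V$ near such a regular point. Then $V$ would contain an open piece of a line through the origin, and hence the whole line.

By the implicit function theorem, there is a holomorphic function $w$ near $\xi_0$ such that, for $t$ near $1$, we have $t\xi\in V$ exactly when $t=1/w(\xi)$. It satisfies $w(t\xi)=tw(\xi)$, and $1-w$ is a local defining function for $V$ with nonzero differential. Near $\xi_0$, therefore, $G$ is the product of $(1-w)^\kappa$ and a holomorphic function without zeros, for some integer $\kappa\neq0$. Up to a holomorphic function,
$$
\Phi_\eta=-\kappa\left(\frac{\partial_\eta^2w}{1-w}+\frac{(\partial_\eta w)^2}{(1-w)^2}\right).
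$$
For $\xi\in V$ near $\xi_0$, homogeneity shows that the value of the right-hand side at $t\xi$ is
$$
-\kappa\left(\frac{\partial_\eta^2w(\xi)}{t(1-t)}+\frac{(\partial_\eta w(\xi))^2}{(1-t)^2}\right).
$$
Its residue at $t=1$ is $\kappa\,\partial_\eta^2w(\xi)$, which must vanish by Step~2. Using homogeneity again, $\partial_\eta^2w=0$ on a neighbourhood of $\xi_0$, for every $\eta$. So $w$ is affine and homogeneous, that is, linear. We conclude that $V=\{\xi\colon\xi(z)=1\}$ for some nonzero $z\in X$.

List these vectors $z$, with the multiplicities given by the divisor, in a family $a$ for the zeros and a family $b$ for the poles. The two families are disjoint and at most countable. Since the divisor is locally finite, only finitely many of their terms have norm greater than any given positive number.

The set $D$ of those $\xi\in X'$ such that $\xi(a_i)\ne\xi(b_j)$ for all $i,j$ is dense. For $\xi\in D$, the reciprocals of the zeros and of the poles of $t\mapsto G(t\xi)$ are the nonzero terms of $(\xi(a_i))_i$ and of $(\xi(b_i))_i$. By Step~1, both sequences are $p$-summable and
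$$
\tau(\xi^k)=\sum_i\xi(a_i)^k-\sum_i\xi(b_i)^k,\qquad k>p.
$$
As $D$ contains a basis of $X'$, we get $a,b\in\ell_p(X)$, after adding zeros to a finite family. By continuity, the last equality holds for all $\xi$. Hence $u=\tau-\tau_{a,b,0}$ vanishes in all degrees greater than $p$, and $\tau=\tau_{a,b,u}$ with $u\in\cU$.

\medskip
\emph{Step 4: the norm estimate.} By Lemma~\ref{closure}, it remains to prove that $|(a,b,u)|\le r$. Take finitely many nonzero terms $z_1,\dots,z_m$ of $a$ and $b$, counted with multiplicity, and norm one functionals $\xi_j$ with $\xi_j(z_j)=\|z_j\|$. Put $c=1/(2m^2)$. For every degree $d$, the open set
$$
W_d=\big\{P\in\cP_f(^dX)\colon\|P\|<1,\ |P(z_j)|>c\|z_j\|^d\text{ for }1\le j\le m\big\}
$$
is nonempty. To see this, take $P=\sum_j\zeta_j\xi_j^d$, with the $\zeta_j$ independent and uniformly distributed in the disc $|\zeta|<1/m$. Then $P(z_j)/\|z_j\|^d$ is the sum of $\zeta_j$ and a variable independent of it. So each of the $m$ lower bounds fails with probability at most $(cm)^2<1/m$.

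Let $z'$ be a term of the sequence, $a$ or $b$, which does not contain $z_j$. The functional $P\mapsto P(z_j)-P(z')$ vanishes on $\cP_f(^dX)$ only if $z'=\omega z_j$ with $\omega^d=1$. Here $\omega\ne1$, and only finitely many $z'$ have the same norm as $z_j$. Thus no such functional vanishes if $d>p$ is a sufficiently large prime. For such $d$, choose $P\in W_d$ outside the kernels of these countably many functionals.

We apply Proposition~\ref{scalar} with $q=p/d$ and $s_k=\widehat{P^k}$, $k\ge1$. The reduced $q$-representation of $(\tau(P^k))_k$ is obtained from $(P(a_i))_i$ and $(P(b_i))_i$ by cancellation. By the choice of $P$, none of the terms $P(z_j)$ is cancelled. Therefore
\begin{equation}\label{points}
c^{p/d}\sum_{j=1}^m\|z_j\|^p\le\int_{K_r}\big(\|\alpha^\psi\|_q^q+\|\beta^\psi\|_q^q\big)\,d\mu(\psi).
\end{equation}
If $p$ is an integer, take also $Q\in\cP_f(^pX)$ with $\|Q\|\le1$. The same proposition, now with exponent $1$ and $s_k=\widehat{Q^k}$, gives
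\begin{equation}\label{tensor}
|u(Q)|\le\int_{K_r}|\lambda^\psi|\,d\mu(\psi).
\end{equation}
Write $\psi\in K_r$ as $\tau_{a',b',u'}$ with $|(a',b',u')|\le r$. The integrand in \eqref{points} is at most $\|a'\|^p+\|b'\|^p$, and the one in \eqref{tensor} is $|u'(Q)|\le\|u'\|$. Adding, we get
$$
c^{p/d}\sum_{j=1}^m\|z_j\|^p+|u(Q)|\le r^p,
$$
where the first term is omitted if $a=b=0$ and the second if $p$ is not an integer. Now let $d\to\infty$ through the primes, and take the supremum over $Q$ and over the chosen terms.
\end{proof}

We can now describe the spectrum for an arbitrary $X$.

\begin{theorem}\label{main}
Let $X$ be a complex Banach space and $1\le p<\infty$. The formula
$$
\varphi(S_P)=\sum_i\ov P(a_i)-\sum_i\ov P(b_i)+u(P),\qquad P\in\cP,
$$
defines a bijection between the reduced triples $(a,b,u)$ and the characters $\varphi$ of $\Hsup(\ell_p(X))$. Moreover,
$$
R(\varphi)^p=\|a\|^p+\|b\|^p+\|u\|,
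$$
and $\varphi$ is a pointwise limit of evaluations at points of norm at most $R(\varphi)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{closure}, each triple defines a character which is a limit of evaluations at points of norm at most $|(a,b,u)|$. In particular, its radius is at most $|(a,b,u)|$.

Suppose that two reduced triples define the same character. By Baire's theorem, some $\xi\in X'$ separates the points of the countable subset of $X''$ formed by $0$ and the terms of the four sequences. Both triples then give reduced $p$-representations of $(\varphi(S_{\xi^k}))_k$. By uniqueness of such a representation, the triples have the same sequences, and so also the same functional $u$.

Now let $\varphi$ be any character, let $r>R(\varphi)$, and take $P_1,\dots,P_m\in\cP$. These polynomials factor through a quotient map $\pi\colon X\to Y$ with $Y$ finite dimensional. Applied coordinatewise, $\pi$ maps the open ball of radius $r$ of $\ell_p(X)\oplus_p\ell_p(X)$ onto that of $\ell_p(Y)\oplus_p\ell_p(Y)$. Composition with this map turns $\varphi$ into a character of $\Hsup(\ell_p(Y))$ of radius less than $r$. By Proposition~\ref{finite}, that character is a limit of evaluations at points of norm at most $r$. After a slight contraction, these points lie in the open ball and can be lifted. Thus the numbers $\varphi(S_{P_j})$ are simultaneously approximated by $S_{P_j}(x,y)$ with $\|(x,y)\|<r$.

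It follows that $P\mapsto\varphi(S_P)$ belongs to $K_r(X)$. By Lemma~\ref{closure} and cancellation, $\varphi$ is given by a reduced triple with $|(a,b,u)|\le r$. This triple does not depend on $r$, and hence $|(a,b,u)|\le R(\varphi)$.
\end{proof}

In the setting of \cite{JZ}, the theorem takes the following form.

\begin{example}
Let $X=\C$, $p=1$ and $S_k(x,y)=\sum_ix_i^k-\sum_iy_i^k$. The map $\varphi\mapsto\exp(-\sum_{k\ge1}\varphi(S_k)t^k/k)$ is a bijection from the spectrum of $\Hsup(\ell_1)$ onto the multiplicative group of the meromorphic functions
$$
e^{-\lambda t}\,\frac{\prod_i(1-a_it)}{\prod_i(1-b_it)},\qquad a,b\in\ell_1,\quad\lambda\in\C.
$$
If the numerator and denominator have no common zero, then $R(\varphi)=\|a\|_1+\|b\|_1+|\lambda|$.
\end{example}

\section{Symmetric functions and the corona theorem}\label{sym}

The symmetric characters turn out to be those whose generating functions have no poles.

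\begin{theorem}\label{symmetric}
Let $X$ be a complex Banach space and $1\le p<\infty$. The characters of $\Hs(\ell_p(X))$ are exactly those given by
$$
\varphi_{a,u}(F_P)=\sum_i\ov P(a_i)+u(P),\qquad P\in\cP,
$$
with $a\in\ell_p(X'')$ and $u\in\cU$. The character determines $u$, and it determines $a$ up to order and zero terms. Moreover,
$$
R(\varphi_{a,u})^p=\|a\|^p+\|u\|,
$$
and $\varphi_{a,u}$ is a pointwise limit of evaluations at points of norm at most $R(\varphi_{a,u})$.
\end{theorem}

\begin{proof}
By the last assertion of Lemma~\ref{closure}, the character $\varphi_{a,u}$ exists and is a limit of evaluations at points of norm at most $|(a,0,u)|$.

Conversely, let $\varphi$ be a character. Then $f\mapsto\varphi(f(\cdot,0))$ is a character of $\Hsup(\ell_p(X))$ of radius at most $R(\varphi)$. By Theorem~\ref{main}, there is a unique reduced triple such that $\varphi(F_P)=\tau_{a,b,u}(P)$ for all $P$, and it satisfies $|(a,b,u)|\le R(\varphi)$. We only have to show that $b=0$.

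Fix $r>R(\varphi)$ and $\xi\in X'$, and write $\exp(-\sum_{k\ge n}F_{\xi^k}t^k/k)=\sum_jc_jt^j$, with $c_j\in\Hs(\ell_p(X))$. At a point $x$, this series is the Weierstrass product associated with $(\xi(x_i))_i$. By \eqref{product} and the Cauchy estimates,
$$
|\varphi(c_j)|\le\|c_j\|_r\le\rho^{-j}\exp\big(c_p(r\|\xi\|\rho)^p\big)\qquad\text{for all }\rho>0,
$$
where the constant in the exponent is the one from \eqref{product}. Hence $\sum_j\varphi(c_j)t^j$ is entire. If some $b_l$ were nonzero, Baire's theorem would provide $\xi$ with $b_l(\xi)\ne0$ and $b_l(\xi)\neq a_i(\xi)$ for all $i$. By \eqref{generating}, the function would then have a pole at $1/b_l(\xi)$, which is impossible.
\end{proof}

For $X=\C$ we obtain the answer to the original problem.

\begin{example}\label{lp}
If $p$ is not an integer, every character of $\Hs(\ell_p)$ is the evaluation at a point of $\ell_p$. If $p$ is an integer, the characters are exactly those given by
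$$
\varphi(F_p)=F_p(a)+\lambda,\qquad\varphi(F_k)=F_k(a)\quad\text{for }k>p,
$$
with $a\in\ell_p$ and $\lambda\in\C$. In this case $R(\varphi)^p=\|a\|_p^p+|\lambda|$, and $\varphi$ is a point evaluation if and only if $\lambda=0$.
\end{example}

For block-symmetric functions and integer $p$, the scalar $\lambda$ is replaced by a symmetric tensor of order $p$, measured in the symmetric projective norm. In the Hilbert case this norm is the trace norm.

\begin{example}
Let $X=\C^m$ with the Euclidean norm. The characters of $\Hs(\ell_2(X))$ correspond to the pairs formed by a sequence $a\in\ell_2(X)$, up to order and zero terms, and a complex symmetric $m\times m$ matrix $u$. The square of the radius is $\|a\|^2+\operatorname{tr}|u|$.
\end{example}

Theorem~\ref{symmetric} also determines the convolution semigroup of \cite{CGZ1,CGZ2}, whose operation is given by $(\varphi\star\theta)(F_P)=\varphi(F_P)+\theta(F_P)$. Convolution merges the sequences and adds the functionals, so the invertible characters are precisely the $\varphi_{0,u}$. Furthermore, a bounded net of evaluations has a subnet which converges on all of $H_b(\ell_p(X))$. Every character of $\Hs(\ell_p(X))$ thus extends to a character of $H_b(\ell_p(X))$ with the same radius.

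We finish with the ball algebra, which for $X=\C$ is the algebra studied in \cite{AAGZ}.

\begin{corollary}\label{corona}
The spectrum of $A_{us}(B_{\ell_p(X)})$ consists of the continuous extensions of the characters $\varphi_{a,u}$ with $\|a\|^p+\|u\|\le1$, and the point evaluations are dense in it. Consequently, if $f_1,\dots,f_m\in A_{us}(B_{\ell_p(X)})$ satisfy
$$
\inf_{\|x\|<1}\sum_{j=1}^m|f_j(x)|>0,
$$
then there are $g_1,\dots,g_m\in A_{us}(B_{\ell_p(X)})$ such that $\sum_{j=1}^mf_jg_j=1$.
\end{corollary}

\begin{proof}
A character of the ball algebra restricts to a character of the dense subalgebra $\Hs(\ell_p(X))$, of radius at most $1$. By Theorem~\ref{symmetric}, the characters of radius at most $1$ are the stated ones, and each is a limit of evaluations at points of the closed unit ball. By uniform approximation, these evaluations converge on the whole ball algebra. This proves the first assertion. Under the last hypothesis, it follows that no character vanishes on all the $f_j$. Hence the ideal they generate contains $1$.
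\end{proof}

\end{document}
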